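\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\col}{\,{:}\,}

\begin{document}

\title[Pointless twists]
{Pointless twists that become trivial over extensions of coprime degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $r$ and $s$ be coprime integers greater than~$1$.  Goldstein,
Guralnick, Howe, and Zieve proved that every prime field has a finite
extension over which some two curves have minimal isomorphism extensions
of degrees $r$ and~$s$.  We give a short proof of their theorem, with
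equations for the curves in all cases.  The two curves are told apart by
the fact that one has a rational point and the other has none, so we need
no Galois cohomology and no knowledge of their automorphism groups.
In characteristic~$0$ the examples are defined over $\Q$ itself.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Two curves $C$ and $D$ over a field $K$ are \emph{twists} of each other
if some extension of the base field makes them isomorphic.  Following
Goldstein, Guralnick, Howe, and Zieve~\cite{GGHZ}, we call $L/K$ a
\emph{minimal isomorphism extension} for the pair if $L$ is the only field
between $K$ and $L$ over which the curves are isomorphic.

\begin{question}
\label{Q:main}
Can a pair of nonisomorphic curves have two minimal isomorphism extensions
whose degrees are coprime\/\textup{?}
\end{question}

The main result of~\cite{GGHZ} is that this happens in every
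characteristic and for every choice of the degrees.

\begin{theorem}[{\cite[Theorem~1.3]{GGHZ}}]
\label{T:main}
For every prime field $K_0$ and all coprime integers $r>1$ and $s>1$,
there are a finite extension $K$ of $K_0$, a curve $C$ over~$K$, and a
twist $D$ of~$C$, such that $C$ and $D$ have one minimal isomorphism
extension of degree $r$ over $K$ and another of degree~$s$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.

Most of the work in the original proofs goes into showing that the curves
are \emph{not} isomorphic over the smaller fields, and this is done by
finding all possible isomorphisms between them.  For finite~$K_0$, the
argument of~\cite[\S3]{GGHZ} uses nonabelian Galois cohomology to twist a
curve whose full geometric automorphism group is known.  That curve comes
either from the theorem of Madden and Valentini~\cite{MV} that every
finite group is the automorphism group of a curve over~$\Fbar_p$, or from
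the determination of the automorphism groups of certain modular curves in
characteristic~$p$.  For $K_0=\Q$, the argument of~\cite[\S4]{GGHZ} uses
hyperelliptic curves over a field containing the $4rs$-th roots of unity,
and classifies the M\"obius transformations that match up their branch
points.  Bragg~\cite{Bragg} has since extended the Madden--Valentini
theorem to arbitrary fields.  This makes the cohomological argument
available over~$K_0$ in every characteristic, but the difficulty then lies
in Bragg's theorem, whose proof uses Bertini theorems, the
Castelnuovo--Severi inequality, and a sequence of fiber products.

We avoid this step altogether.  We write down curves $C$ and $D$ that are
visibly isomorphic over extensions $L$ and $M$ of degrees $r$ and~$s$,
and for which
\begin{itemize}
\item $C$ has a $K$-rational point, while
\item $D$ has no point over any proper subextension of $L/K$ or of~$M/K$.
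\end{itemize}
Plainly $L$ and $M$ are then minimal isomorphism extensions.
Beyond basic facts about valuations and curves, we use only two textbook
facts about elliptic curves.

Two of the ideas come from~\cite{GGHZ}.  The symmetry behind our examples
is the dihedral symmetry exploited there.  And in the special case where
$r$ is the characteristic and $s$ is prime,
\cite[Construction~4.4]{GGHZ} already distinguishes two twists by counting
points, using the vanishing of $z^q-z$ on~$\F_q$.  Our contribution is a
choice of curves for which rational points suffice for all $K_0$, $r$,
and~$s$.

We treat $K_0=\Q$ in Section~\ref{S:Q} and finite $K_0$ in
Section~\ref{S:finite}.  Section~\ref{S:related}, which is not needed for
the proof, discusses related work.

\emph{Conventions.}
Curves are smooth, projective, and geometrically connected.  The curve
defined by an equation is the smooth projective model of the corresponding
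function field, so birational maps between curves are isomorphisms.
We write $C_L$ for the base extension of $C$ to~$L$, and $\Kb$ for an
algebraic closure of~$K$.  The \emph{proper subextensions} of $L/K$ are
the fields $N$ with $K\subseteq N\subsetneq L$, and the \emph{proper
divisors} of $r$ are its positive divisors other than~$r$.

\section{The proof of Theorem~\ref{T:main} over $\Q$}
\label{S:Q}

In characteristic $0$ we can take $K=\Q$ and use two twists of a Fermat
curve.

\begin{construction}
\label{Con:Q}
Let $r>1$ and $s>1$ be coprime, put $n=rs$, and consider the nonsingular
projective plane curves over\/ $\Q$ given by
\begin{alignat*}{2}
C:&\quad & x^n + 2^{r+s} y^n &= z^n\\
D:&\quad & 2^s x^n + 2^r y^n &= z^n.
\end{alignat*}
Then $L=\Q(2^{1/r})$ and $M=\Q(2^{1/s})$ are minimal isomorphism
extensions for $C$ and~$D$, of degrees $r$ and~$s$.
\end{construction}

\begin{proof}
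Interchanging $r$ and $s$ leaves $C$ alone and merely swaps the
coordinates $x$ and $y$ on~$D$, so it is enough to consider~$L$.
Let $\lambda=2^{1/r}$.  Since $\lambda^n=2^s$, the map
$(x\col y\col z)\mapsto(\lambda x\col \lambda^{-1}y\col z)$ is an
isomorphism from $D_L$ to~$C_L$.

The curve $C$ has the rational point $(1\col0\col1)$, so it remains to
show that $D$ has no point over a proper subfield $N$ of~$L$.
The polynomial $t^r-2$ is Eisenstein, so $L$ has degree $r$ and is
totally ramified at~$2$.  Therefore $d=[N:\Q]$ is a proper divisor of~$r$,
and there is a valuation $v\colon N^*\to\Z$ with $v(2)=d$.
For $x,y,z\in N$, the terms $2^sx^n$, $2^ry^n$, and $z^n$, when nonzero,
have valuations congruent modulo $rs$ to
\[
sd,\qquad rd,\qquad\text{and}\qquad 0.
\]
The first of these differs from the other two modulo~$r$, and the last two
differ modulo~$s$.  So the nonzero terms have distinct valuations, and
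the equation for $D$ holds only when $x=y=z=0$.
\end{proof}

\begin{remark}
With a uniformizer in place of~$2$, the same proof works over every field
that has a discrete valuation and whose characteristic does not
divide~$rs$.  In particular, $K$ may be any number field.
\end{remark}

\section{The proof of Theorem~\ref{T:main} for finite fields}
\label{S:finite}

In characteristic $p$ our curves will be covers of an elliptic curve~$E$,
whose identity element we write as~$0$.  We use the following two facts.
\begin{enumerate}
\item[(a)] There is an elliptic curve over $\Fbar_p$ that has a point of
order $k$ for every $k\ge1$.  Any ordinary curve will do, for instance any
curve whose $j$-invariant is not in~$\F_{p^2}$
\cite[Cor.~III.6.4 and Thm.~V.3.1]{Silverman}.
\item[(b)] If $E$ is an elliptic curve over $\F_q$ with $q$-power
Frobenius endomorphism~$\varphi$, then the \emph{Lang isogeny}
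$\wp=\varphi-1$ is unramified, and it is surjective on geometric points
\cite[Cor.~III.5.5, Thm.~III.4.10, and Thm.~II.2.3]{Silverman}.
\end{enumerate}

\begin{lemma}
\label{L:lang}
With notation as in \textup{(b)}, suppose $P$ is a geometric point of $E$
such that $c=\wp P$ lies in $E(\F_q)$.  Then $P\in E(\F_{q^d})$ if and
only if $dc=0$.
\end{lemma}

\begin{proof}
From $\varphi P=P+c$ and $\varphi c=c$ we get $\varphi^dP=P+dc$.
\end{proof}

Now let $K_0=\F_p$, $r$, and $s$ be as in Theorem~\ref{T:main}.
Take $E$ as in~(a), in Weierstrass form.  Choose points $a'$ and $b'$ of
orders $2r$ and~$2s$, and set $a=2a'$, $b=2b'$, and $m=a'+b'$.  Thus
\[
a\text{ has order }r,\qquad b\text{ has order }s,\qquad 2m=a+b\ne0.
\]
Let $K=\F_q$ be a finite field over which $E$ and these points are
defined, and define $h\in K(E)$ by
\[
h(P)=\frac{1}{x(P-m)-x(m)}.
\]
The function $x-x(m)$ is even, its only pole is at~$0$, and its zeros are
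the two simple zeros~$\pm m$.  It follows that $h(a+b-P)=h(P)$, that the
only zero of $h$ is at~$m$, and that the poles of $h$ are two simple poles
at $0$ and~$a+b$.

The next construction completes the proof of Theorem~\ref{T:main}.

\begin{construction}
\label{Con:finite}
Put $Q=q^{rs}$.  For every $c\in E(K)$, the equation
\[
X_c:\quad z^Q-z=h(\wp P+c),\qquad P\in E,
\]
defines a curve over~$K$.  The fields $L=\F_{q^r}$ and $M=\F_{q^s}$ are
minimal isomorphism extensions for $C=X_0$ and $D=X_a$.
\end{construction}

\begin{proof}
By~(b), the function $P\mapsto h(\wp P+c)$ has poles, and they are all
simple.  Extend the valuation of $\Kb(E)$ at one of these poles to a
valuation $v$ of the field obtained by adjoining a root $z$ of the
equation.  Then $v(z^Q-z)=-1$, which forces $v(z)=-1/Q$.  Hence the
equation is irreducible over $\Kb(E)$, so that $X_c$ is a curve, and
$X_c\to E$ is totally ramified above each pole.  When $c=0$ the point
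$P=0$ is a pole, and the unique geometric point above it is fixed by
Frobenius.  Thus $C$ has a $K$-rational point.

The symmetry of $h$ gives $h(\wp P+a)=h(-\wp P+b)$, so
$(P,z)\mapsto(-P,z)$ is an isomorphism from $X_a$ to $X_b$ over~$K$.
The roles of $(r,a)$ and $(s,b)$ can therefore be interchanged, and once
again it is enough to consider~$L$.

Choose $T\in E(\Kb)$ with $\wp T=a$.  Lemma~\ref{L:lang} shows that
$T\in E(L)$, so $(P,z)\mapsto(P+T,z)$ is an isomorphism from $D_L$
to~$C_L$.

Finally, let $d$ be a proper divisor of~$r$, and suppose that $D$ has a
point over~$\F_{q^d}$, lying above $P\in E(\F_{q^d})$.  If $\wp P+a$ is
not a pole of~$h$, then $z$ is finite at this point and its value lies in
$\F_{q^d}\subseteq\F_Q$, so that $h(\wp P+a)=z^Q-z=0$.  In either case
$\wp P+a$ is one of $0$, $a+b$, and~$m$; that is,
\[
\wp P\in\{-a,\ b,\ m-a\}.
\]
By Lemma~\ref{L:lang}, one of these three points is killed by~$d$.  But
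$-a$ has order~$r$, the point $b$ has order~$s$, and $2(m-a)=b-a$ has
order~$rs$, and none of these orders divides~$d$.  So $D$ has no point
over~$\F_{q^d}$, and is not isomorphic to $C$ over that field.
\end{proof}

\begin{remark}
These curves have large genus, and the field $K$ depends on $r$ and~$s$.
Theorem~\ref{T:main} restricts neither.  The methods of~\cite{GGHZ} give
examples over~$\F_{p^2}$, and also examples of genus $rs-1$ when
$p\nmid rs$; we do not recover those refinements.
\end{remark}

\section{Related constructions}
\label{S:related}

Our two constructions follow one pattern.  The counterpart of $X_c$ in
Section~\ref{S:Q} is the curve $cx^n+c^{-1}ab\,y^n=z^n$, where $a=2^s$ and
$b=2^r$; the multiplicative group takes the place of~$E$, and the $n$-th
power map takes the place of~$\wp$.  In both settings the twist indexed by
$c$ becomes trivial once $c$ acquires a rational preimage under the
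isogeny, and a reflection identifies the twists indexed by $a$ and~$b$.
Translations and reflections play the same parts in
\cite[Constructions~4.1 and~4.3]{GGHZ}, where they appear as the maps
$w\mapsto cw$ and $w\mapsto c/w$ of~$\PP^1$.

It is observed in~\cite[\S4]{GGHZ} that the explicit constructions given
there cannot handle all $r$ and $s$ in characteristic~$p$, because $\PP^1$
has no automorphism of order~$p^2$.  An ordinary elliptic curve has
translations of every order, which is why Construction~\ref{Con:finite}
does not need to know whether $p$ divides~$rs$.

The individual ingredients are all familiar.  The use of $\varphi-1$ goes
back to Lang~\cite{Lang}.  Artin--Schreier covers of ordinary elliptic
curves, defined by functions with simple poles, are studied in
characteristic~$2$ for a different purpose by
Tafazolian~\cite{Tafazolian}.  Kraus~\cite[Th\'eor\`eme~3]{Kraus}
determines when two diagonal Fermat curves of prime degree at least~$5$
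are isomorphic in characteristic~$0$.  Excluding zeros of a diagonal form
by comparing the valuations of its terms is a classical device; for
systematic studies of the degrees of points on varieties over Henselian
fields, see Esnault, Levine, and Wittenberg~\cite[\S4]{ELW} and Creutz and
Viray~\cite{CV}.

\end{document}
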